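\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Spectral estimates and amenability for Riemannian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the bottom of the spectrum of the total space of a Riemannian submersion from below by that of a Schr\"odinger operator on the base, and determine when the bound is attained. The mean curvature of the fibers need not be basic, and the manifolds need not be complete. Equality is governed by a notion of amenability for submersions, which we describe in terms of holonomy for totally geodesic fibers, for submersions with bounded O'Neill tensors, and for all Riemannian principal bundles. In particular, we remove the unimodularity and completeness assumptions from a theorem of Polymerakis. As an application, a connected Lie group is amenable if and only if Cheeger's inequality is an equality for each of its left-invariant metrics.
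\end{abstract}

\section{Introduction}

How the spectrum of the Laplacian changes along a map compatible with the metrics is a basic question in spectral geometry. For Riemannian coverings, the answer is governed by amenability. Following Brooks \cite{Br}, it was shown that an amenable covering preserves the bottom $\lambda_0$ of the spectrum \cite{BMP}, and that the converse holds if $\lambda_0$ does not lie in the essential spectrum of the base \cite{P3}; see the survey \cite{BP}. The aim of this paper is a corresponding theory for Riemannian submersions.

Let $p\colon M_2\to M_1$ be a Riemannian submersion with fibers $F_x=p^{-1}(x)$, and let $H$ be their unnormalized mean curvature. For basic $H$, Polymerakis \cite[Theorem 1.1]{P} proved that
\begin{equation}\label{old}
\lambda_0(M_2)\ge\lambda_0(S)+\inf_{x}\lambda_0(F_x),\qquad S=\Delta+\tfrac14|p_*H|^2-\tfrac12\diver p_*H .
\end{equation}
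If equality holds and $\lambda_0(S)\notin\sigma_{\ess}(S)$, he showed that $\lambda_0(F_x)$ equals its infimum almost everywhere. For submersions arising from the action of an amenable Lie group with unimodular identity component, he obtained $\lambda_0(M_2)=\lambda_0(S)$, the inclusion $\sigma(S)\subset\sigma(M_2)$ if $M_1$ is complete, and a converse if $\lambda_0(S)\notin\sigma_{\ess}(S)$ \cite[Theorem 1.3]{P}. A version for the Steklov spectrum appears in \cite{P4}.

For an arbitrary Riemannian submersion, we set
\[
Df=\nabla^hf-\tfrac12fH,\qquad W=-\tfrac12\diver H-\tfrac14|H|^2,\qquad \mu(x)=\lambda_0(\Delta_{F_x}+W|_{F_x}),
\]
where $\nabla^h$ and $\nabla^v$ denote the horizontal and vertical parts of the gradient. We call $p$ \emph{amenable} if $\mu$ is locally bounded and, for every compact $K\subset M_1$ and $\ve>0$, there is $u\in C_c^\infty(M_2)$ with $\int_{F_x}u^2=1$ for all $x\in K$ and
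\[
\int_{p^{-1}(K)}\big(|Du|^2+|\nabla^vu|^2+Wu^2\big)<\int_K\mu+\ve .
\]
Thus the fibers are required to carry an almost parallel family of almost ground states.

\begin{theorem}\label{main}
Let $p\colon M_2\to M_1$ be a Riemannian submersion and $T=\Delta+V$ a Schr\"odinger operator on $M_1$ with $V\le\mu$. Then $\lambda_0(M_2)\ge\lambda_0(T)$. Moreover:
\begin{enumerate}
\item If $V=\mu$ almost everywhere and $p$ is amenable, then
\[
\lambda_0(M_2)=\lambda_0(T),\qquad \sigma(T)\subset\sigma(M_2),\qquad \sigma_{\ess}(T)\subset\sigma_{\ess}(M_2).
\]
\item In every other case, $\lambda_0(M_2)=\lambda_0(T)$ if and only if $\lambda_0(M_2\smallsetminus p^{-1}(K))=\lambda_0(T)$ for all compact $K\subset M_1$. This forces $\lambda_0(T)\in\sigma_{\ess}(T)$.
\end{enumerate}
\end{theorem}

If $H$ is basic, then $W$ is the lift of the potential of $S$, the function $\mu$ is locally bounded, and we obtain
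\begin{equation}\label{new}
\lambda_0(M_2)\ge\lambda_0\big(S+\lambda_0(F_x)\big).
\end{equation}
This bound is optimal: it is attained for every choice of $M_1$, of $p_*H$, and of a smooth positive function $\lambda_0(F_x)$ (Example \ref{sharp}). The theorem also describes equality in \eqref{old}. If $\lambda_0(S)\notin\sigma_{\ess}(S)$, it holds exactly when $\lambda_0(F_x)$ equals its infimum almost everywhere and $p$ is amenable. The spectral inclusion in (i) appears to be new even for coverings of incomplete manifolds; compare \cite{P2}. For non-basic $H$, our bound involves derivatives of $H$, so it complements the estimate of \cite{P1} for bounded $H$ rather than containing it.

We next express amenability through holonomy. Suppose that $M_2$ is complete and $H$ is basic. Horizontal lifting of a piecewise smooth curve $c\colon[0,1]\to M_1$ gives a diffeomorphism $\tau_c\colon F_{c(0)}\to F_{c(1)}$ and a unitary operator
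\[
\Pi_cv=\exp\Big(\tfrac12\int_0^1\langle p_*H,c'\rangle\Big)\,v\circ\tau_c^{-1}
\]
between the $L^2$-spaces of these fibers. Consider the following condition.
\begin{itemize}
\item[(H)] For every $\ve>0$, every finite $\Sigma\subset M_1$ and every finite family of curves $c$ with endpoints in $\Sigma$, there are $v_x\in C_c^\infty(F_x)$, $x\in\Sigma$, of unit $L^2$-norm, with $\|\nabla v_x\|^2<\lambda_0(F_x)+\ve$ and $\|\Pi_cv_{c(0)}-v_{c(1)}\|<\ve$.
\end{itemize}
For coverings, (H) is the usual amenability of the monodromy action. We say that $p$ has \emph{bounded O'Neill tensors} if the second fundamental form of the fibers and the integrability tensor of the horizontal distribution are bounded on $p^{-1}(K)$ for each compact $K\subset M_1$.

\begin{theorem}\label{hol}
Let $M_2$ be complete and $H$ be basic.
\begin{enumerate}
\item If $p$ has bounded O'Neill tensors, then $p$ is amenable if and only if {\rm(H)} holds. Without this assumption both implications fail, even for flat minimal fibers over a flat torus.
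\item If the fibers are connected and totally geodesic, then $p$ is amenable if and only if the closure of the holonomy group in the isometry group of the fiber $F$ is amenable.
\end{enumerate}
\end{theorem}

Hence, for totally geodesic fibers and $\lambda_0(M_1)\notin\sigma_{\ess}(M_1)$, we have $\lambda_0(M_2)=\lambda_0(M_1)+\lambda_0(F)$ if and only if that group is amenable. For compact total spaces, amenability of the holonomy was recently related to a different object, the spectrum of the horizontal Laplacian, by Tate \cite{Ta}.

Suppose now that a possibly discrete Lie group $G$ acts freely, properly and isometrically on $M_2$, with quotient $M_1$. Then $H$ is basic. For $z\in F_x$, the map $a\mapsto az$ induces a left-invariant metric $g_z$ on $G$. The norm $|\chi|_x$ of the linear form $\chi=\tr\ad$ with respect to $g_z$ depends only on $x$, and we put
\[
S_G=S+\tfrac14|\chi|_x^2 .
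\]
Note that $S_G=S$ if and only if the identity component $G_0$ is unimodular.

\begin{theorem}\label{group}
If $p$ arises from the action of $G$, then $\lambda_0(M_2)\ge\lambda_0(S_G)$. Moreover:
\begin{enumerate}
\item If $G$ is amenable, then equality holds, $\sigma(S_G)\subset\sigma(M_2)$ and $\sigma_{\ess}(S_G)\subset\sigma_{\ess}(M_2)$.
\item If $G$ is not amenable, then equality holds if and only if $\lambda_0(M_2\smallsetminus p^{-1}(K))=\lambda_0(S_G)$ for all compact $K\subset M_1$. In particular, the inequality is strict if $\lambda_0(S_G)\notin\sigma_{\ess}(S_G)$.
\end{enumerate}
\end{theorem}

The closest earlier work allowing non-unimodular groups is that of Saloff-Coste and Woess \cite{SW}. For cocompact actions, they reduced invariant transition operators to the quotient with the help of the modular function, and showed that $\lambda_0=0$ characterizes amenable unimodular groups. Theorem \ref{group} needs no cocompactness and concerns the whole spectrum.

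For non-amenable $G$, the bound \eqref{new} may still be attained, as products show, and we determine when. Fix a closed, amenable, cocompact subgroup $P$ of $G_0$; such a subgroup always exists. Given a left-invariant metric $g$ on $G_0$, let $\omega$ be the positive normalized ground state of $S_P$ on the closed manifold $P\backslash G_0$, and let $\nu_g$ be the probability measure $\omega^2d\vol$.

\begin{theorem}\label{all}
Let $p$ arise from the action of an arbitrary Lie group $G$. Then $\lambda_0(M_2)$ is the bottom of the spectrum of $S_P$ on $P\backslash M_2$. Furthermore, $p$ is amenable if and only if $G/G_0$ is amenable and $z\mapsto\nu_{g_z}$ is constant along horizontal curves.
\end{theorem}

The first assertion is a form of Herz's majorization principle \cite{Hz}. It gives the bottom of the spectrum of any connected Lie group as the lowest eigenvalue of an operator on a closed manifold. We use it to prove the converse of \cite[Corollary 1.6]{P}, which extends \cite{PS} and asserts equality in Cheeger's inequality $\lambda_0\ge h^2/4$ for connected amenable Lie groups.

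\begin{corollary}\label{cheeger}
A connected Lie group $G$ is amenable if and only if $\lambda_0(G)=h(G)^2/4$ for every left-invariant metric on $G$.
\end{corollary}

Several ideas in the proofs have earlier sources. Pushing functions down comes from \cite{BMP,P1,P}. Using the ground state energy of the fibers as a potential is the Born--Oppenheimer idea; see \cite{LT} for bundles with compact fibers. Our proof of Theorem \ref{main}(ii) follows the strategy of \cite{P3}, which is to obtain a gap over a compact domain and then cut off.

Section \ref{s2} contains preliminaries. Theorem \ref{main} is proved in Section \ref{s3}, Theorem \ref{hol} in Section \ref{s4}, Theorems \ref{group} and \ref{all} in Section \ref{s5}, and Corollary \ref{cheeger} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Manifolds have no boundary and are connected, except possibly for fibers and Lie groups. Bases and fibers may have dimension zero. Functions are real-valued and $\Delta=-\diver\nabla$.

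A \emph{Schr\"odinger operator} is an operator $T=\Delta+V$ that is bounded from below on $C_c^\infty$, where $V$ is measurable and locally bounded. Spectra refer to the Friedrichs extension, whose form domain contains $\Lip_c$. We write $\lambda_0$ for the infimum of the Rayleigh quotients of compactly supported functions, also when it is $-\infty$, and set $\lambda_0(\emptyset)=+\infty$. By the Allegretto--Piepenbrink theorem \cite{Ag}, the equation $T\varphi=\lambda_0(T)\varphi$ has a positive weak solution, which is of class $C^1$.

\subsection{Riemannian submersions}

We write $\tilde\phi=\phi\circ p$ for the lift of a function and $\tilde X$ for the horizontal lift of a vector field. The inner product and norm of $L^2(F_x)$ are $\langle\cdot,\cdot\rangle_x$ and $\|\cdot\|_x$. We set $D_Xf=\langle Df,\tilde X\rangle$ and denote the fiberwise Laplacian by $\Delta^v$. Recall that
\begin{equation}\label{div}
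\diver\tilde X=\widetilde{\diver X}-\langle H,\tilde X\rangle .
\end{equation}
For basic $H$, this shows that $W$ is the lift of the potential of $S$; we then regard $W$ as a function on $M_1$. Recall also that $S\ge0$, its form being $\int|\nabla\phi+\frac12\phi\,p_*H|^2$.

\begin{lemma}\label{basic}
Let $f,g\in\Lip_c(M_2)$. The \emph{pushdown} $h(x)=\|f\|_x$ lies in $\Lip_c(M_1)$, and almost everywhere
\[
X\langle f,g\rangle_x=\langle D_Xf,g\rangle_x+\langle f,D_Xg\rangle_x,\qquad |\nabla h|\le\|Df\|_x .
\]
Moreover, $\int|\nabla f|^2=\int(|Df|^2+|\nabla^vf|^2+Wf^2)$. In a local orthonormal frame $(X_i)$ of $M_1$,
\begin{equation}\label{split}
\Delta=D^*D+\Delta^v+W,\qquad D^*D=-\sum\nolimits_i\big(D_{X_i}^2+\widetilde{\diver X_i}\,D_{X_i}\big).
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity subordinate to submersion charts exhibits $h$ as the norm of a Lipschitz map into a Hilbert space. Formula \eqref{div} gives $X\int_{F_x}fg=\int_{F_x}(\tilde X(fg)-fg\langle H,\tilde X\rangle)$, which is the first identity. The Cauchy--Schwarz inequality then bounds $\nabla h$ where $h>0$, and $\nabla h=0$ almost everywhere on $\{h=0\}$. Finally, integrate
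\[
|\nabla^hf|^2=|Df|^2+\tfrac12\langle\nabla f^2,H\rangle-\tfrac14f^2|H|^2
\]
by parts, and polarize to get \eqref{split}.
\end{proof}

Extending test functions from a fiber to $M_2$ shows that $\mu$ is upper semi-continuous. In particular, it is measurable and locally bounded from above.

\subsection{Lie groups}

Amenability of a Lie group $G$ is equivalent to each of the following properties \cite[Appendix G]{BHV}.
\begin{itemize}
\item[(A1)] There are probability densities $\rho_n\in C_c(G)$ with $\|\rho_n(a^{-1}\cdot)-\rho_n\|_1\to0$ uniformly for $a$ in compact sets, with respect to left Haar measure.
\item[(A2)] There are unit vectors $v_n\in L^2(G)$, which may be taken in $C_c(G)$, with $\|v_n(\cdot\,a)-v_n\|_2\to0$ uniformly for $a$ in compact sets, with respect to right Haar measure.
\item[(A3)] There is a left-invariant mean on the bounded continuous functions $b$ for which $a\mapsto b(a^{-1}\cdot)$ is continuous in the supremum norm.
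\end{itemize}

Let $G$ be connected, with Levi decomposition $\mathfrak g=\mathfrak r+\mathfrak l$ and Iwasawa decomposition $\mathfrak l=\mathfrak k+\mathfrak a+\mathfrak n$. Then $G$ surjects onto the adjoint group of $\mathfrak l$ with solvable kernel. The preimage $P$ of the connected subgroup with Lie algebra $\mathfrak a+\mathfrak n$ is closed, solvable and cocompact, with Lie algebra $\mathfrak p=\mathfrak r+\mathfrak a+\mathfrak n$. If $G$ is not amenable, then $\mathfrak n\ne0$.

\section{General submersions}\label{s3}

For later use, we prove Theorem \ref{main} for $\Delta+U$ in place of the Laplacian of $M_2$, where $U\in C^\infty(M_2)$. Accordingly, $W$ is replaced by $W+U$ in the definitions of $\mu$ and of amenability.

Let $V\le\mu$ be measurable and locally bounded, and let $Q$ and $q$ be the quadratic forms of $\Delta+U$ and $T=\Delta+V$. For $f\in\Lip_c(M_2)$ with pushdown $h$, put
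\[
e_x(f)=\|Df\|_x^2+\int_{F_x}\big(|\nabla^vf|^2+(W+U-V(x))f^2\big),\qquad E_K(f)=\int_Ke_x(f)\,dx .
\]
The integral over $F_x$ is non-negative. By Lemma \ref{basic},
\begin{equation}\label{kato}
e(f)\ge|\nabla h|^2,\qquad Q(f)=\int_{M_1}\big(e(f)+Vh^2\big)\ge q(h).
\end{equation}
For locally Lipschitz $\phi$ on $M_1$, we have $D(\tilde\phi f)=\tilde\phi Df+f\nabla\tilde\phi$, and hence
\begin{equation}\label{prod}
e(\tilde\phi f)=\phi^2e(f)+\langle\nabla\phi,\nabla(\phi h^2)\rangle .
\end{equation}
In particular, $e(f)\ge h^2e(f/\tilde h)$ where $h>0$.

We say that $V$ is \emph{realized} if, for every compact $K$ and $\ve>0$, there is $u\in C_c^\infty(M_2)$ with $\|u\|_x=1$ on $K$ and $E_K(u)<\ve$. This means precisely that $V=\mu$ almost everywhere and $p$ is amenable. Adding a smooth function to $V$ and its lift to $U$ does not change $e$.

\begin{lemma}\label{gap}
If $V$ is not realized, then for every sufficiently large, connected, smoothly bounded compact domain $K$ there is $c>0$ such that
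\[
E_K(f)\ge c\int_K\|f\|_x^2\,dx\quad\text{for all }f\in\Lip_c(M_2).
\]
\end{lemma}

\begin{proof}
Suppose that no such $c$ exists for $K$. It suffices to produce the functions $u$ required above for this $K$. There are $f_n$ with $E_K(f_n)\to0$ whose pushdowns satisfy $\int_Kh_n^2=|K|$. Replacing $f_n$ by $|f_n|$, we may assume $f_n\ge0$. By \eqref{kato} and the Poincar\'e inequality, $h_n\to1$ in $H^1(K)$. Thus $\eta_n=\max(1-h_n,0)\to0$ in $H^1(K)$.

Choose a non-negative $w\in C_c^\infty(M_2)$ with $\|w\|_x=1$ near $K$, and put $g_n=f_n+\tilde\eta_nw$. On $K$ we have $\|g_n\|_x\ge\max(h_n,\eta_n)\ge1/2$. Since $E_K^{1/2}$ is a seminorm and $e(\tilde\eta_nw)=\eta_n^2e(w)+|\nabla\eta_n|^2$ on $K$, we get $E_K(g_n)\to0$.

After mollifying, $g_n$ is smooth, $\|g_n\|_x\ge1/3$ on $K$, and still $E_K(g_n)\to0$. Divide $g_n$ by the lift of a positive smooth function equal to $\|g_n\|_x$ near $K$. The quotient $u_n$ satisfies $E_K(u_n)\le9E_K(g_n)\to0$.
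\end{proof}

\noindent\emph{Proof of Theorem \ref{main}:} The inequality follows from \eqref{kato}, since $f$ and $h$ have the same $L^2$-norm.

(i) After adding a constant, we may assume $T\ge1$. Let $A_1,A_2\ge1$ be the Friedrichs extensions of $T$ and $\Delta+U$. Choose an exhaustion $(K_n)$ of $M_1$ and $u_n$ with $\|u_n\|_x=1$ on $K_n$ and $E_{K_n}(u_n)\to0$. The contractions
\[
J_n\colon L^2(M_1)\to L^2(M_2),\qquad J_n\phi=\widetilde{1_{K_n}\phi}\;u_n,
\]
satisfy $\langle J_n\phi,J_n\xi\rangle\to\langle\phi,\xi\rangle$. For $\xi\in C_c^\infty(M_1)$, formula \eqref{prod} gives $Q(J_n\xi)\to q(\xi)$.

Let $\phi\in L^2(M_1)$ be non-negative. For $f\in C_c^\infty(M_2)$ with pushdown $h$, we have $\langle J_n\phi,f\rangle\le\langle\phi,h\rangle$. Hence, by \eqref{kato},
\[
\langle A_2^{-1}J_n\phi,J_n\phi\rangle=\sup_f\big(2\langle J_n\phi,f\rangle-Q(f)\big)\le\sup_h\big(2\langle\phi,h\rangle-q(h)\big)\le\langle A_1^{-1}\phi,\phi\rangle .
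\]
Expanding the closed form $Q$, we obtain for $\xi\in C_c^\infty(M_1)$ that
\[
\limsup_nQ(A_2^{-1}J_n\phi-J_n\xi)\le\langle A_1^{-1}\phi,\phi\rangle-2\langle\phi,\xi\rangle+q(\xi)=q(A_1^{-1}\phi-\xi).
\]
The right side can be made arbitrarily small, and both forms dominate the squared $L^2$-norm. Therefore
\[
\|A_2^{-1}J_n\phi-J_nA_1^{-1}\phi\|\to0 .
\]
By linearity, this holds for all $\phi\in L^2(M_1)$.

Suppose that $\|(A_1^{-1}-t)\phi\|\le\ve\|\phi\|$ on a $k$-dimensional subspace. For large $n$, its image under $J_n$ is $k$-dimensional, and $\|(A_2^{-1}-t)f\|\le2\ve\|f\|$ there. Taking $k=1$ gives the inclusion of the spectra, and hence the equality of their bottoms. Taking $k$ arbitrary gives the inclusion of the essential spectra.

(ii) The condition is clearly sufficient. Conversely, assume that the two bottoms have the same value $\lambda$. Let $\varphi>0$ solve $T\varphi=\lambda\varphi$. Integrating \eqref{prod} gives
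\begin{equation}\label{gs}
Q(\tilde\varphi g)-\lambda\|\tilde\varphi g\|^2=\int_{M_1}\varphi^2e(g)\qquad\text{for }g\in\Lip_c(M_2).
\end{equation}
So there are $g_n$ with $\|\tilde\varphi g_n\|=1$ and $\int\varphi^2e(g_n)\to0$. By Lemma \ref{gap}, $\int_{K'}\|g_n\|_x^2\to0$ for every compact $K'$.

Given a compact $K$, choose a smooth $\zeta\colon M_1\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set. Then $\|\tilde\varphi\tilde\zeta g_n\|\to1$ and
\[
e(\tilde\zeta g_n)\le2e(g_n)+2|\nabla\zeta|^2\|g_n\|_x^2 .
\]
By \eqref{gs}, the Rayleigh quotients of $\tilde\varphi\tilde\zeta g_n$ tend to $\lambda$, as required.

Finally, let $K$ exhaust $M_1$ and push these functions down. This yields a normalized minimizing sequence for $T$ that converges weakly to zero, so $\lambda\in\sigma_{\ess}(T)$.\qed

\begin{corollary}\label{pot}
Suppose that $T=\Delta+\mu$ is a Schr\"odinger operator. Then $p$ is amenable if and only if $\lambda_0(\Delta+U+\tilde v)=\lambda_0(T+v)$ for all $v\in C_c^\infty(M_1)$.
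\end{corollary}

\begin{proof}
One implication is Theorem \ref{main}(i). For the other, choose $v$ with $\lambda_0(T+v)<\lambda_0(T)$. Over the complement of $\supp v$, the bottom of $\Delta+U+\tilde v$ is at least $\lambda_0(T)$. So the condition in Theorem \ref{main}(ii) fails for $T+v$, and $p$ must be amenable.
\end{proof}

If $p$ is proper with connected fibers, then $\mu(x)$ is a simple eigenvalue. Hence $\mu$ is smooth, and the positive normalized ground states of the fibers form a smooth function $\omega$ on $M_2$.

\begin{proposition}\label{closed}
A proper submersion with connected fibers is amenable if and only if $D\omega=0$.
\end{proposition}

\begin{proof}
If $D\omega=0$, then $e(\omega)=0$ for $V=\mu$. Conversely, let $\|u_n\|_x=1$ on $K$ and $E_K(u_n)\to0$. Passing to $|u_n|$, we may assume $u_n\ge0$. The spectral gap of the fibers is uniform over $K$, so
\[
\|u_n-\omega\|_x^2\le2\big(1-\langle u_n,\omega\rangle_x^2\big)\le Ce_x(u_n).
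\]
Thus $u_n\to\omega$ and $Du_n\to0$ in $L^2(p^{-1}(K))$. Since $K$ is arbitrary, $D\omega=0$.
\end{proof}

\section{Submersions with fibers of basic mean curvature}\label{s4}

In this section $M_2$ is complete, $H$ is basic, $U=0$ and $V=\mu$, so that
\[
e_x(f)=\|Df\|_x^2+\|\nabla^vf\|_x^2-\lambda_0(F_x)\|f\|_x^2 .
\]
Then $M_1$ is complete, horizontal lifts exist globally \cite{He}, and $\Pi_c$ is the parallel transport of $D$.

\begin{lemma}\label{poly}
If $p$ is amenable, there are $u_n\in C_c^\infty(M_2)$ and a countable dense set $\mathcal V\subset M_1$ with the following properties.
\begin{enumerate}
\item For $y\in\mathcal V$, we have $\|u_n\|_y=1$ for large $n$, and $\|\nabla^vu_n\|_y^2\to\lambda_0(F_y)$.
\item If $\gamma$ is a \emph{polygon}, that is, a concatenation of minimizing geodesics between points of $\mathcal V$, then $\|\Pi_\gamma u_n-u_n\|_{\gamma(1)}\to0$.
\end{enumerate}
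\end{lemma}

\begin{proof}
Choose $u_n$ as in the proof of Theorem \ref{main}(i). For the geodesic $c_\xi$ with initial velocity $\xi\in TM_1$,
\[
\|\Pi_{c_\xi}u_n-u_n\|_{c_\xi(1)}^2\le|\xi|^2\int_0^1\|Du_n\|_{c_\xi(t)}^2\,dt .
\]
The geodesic flow preserves Liouville measure, so the right side tends to zero in $L^1_{\rm loc}(TM_1)$. Along a subsequence, it tends to zero for almost every $\xi$, and $e_x(u_n)\to0$ for almost every $x$. Since cut loci are null sets, almost every pair of points is joined by a unique minimizing geodesic, and (ii) holds for it. A sequence of independent random points with a positive density therefore almost surely serves as $\mathcal V$.
\end{proof}

Note that a piecewise smooth curve with endpoints in $\mathcal V$ is a $W^{1,1}$-limit of polygons with the same endpoints.

\subsection{Bounded O'Neill tensors}

Assume that $p$ has bounded O'Neill tensors, and consider curves of bounded length $\ell(c)$ in a fixed compact set. The bound on the second fundamental form makes $\tau_c$ bi-Lipschitz with constant $e^{C\ell(c)}$. Hence
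\begin{equation}\label{a}
\|\nabla\Pi_cv\|\le e^{C\ell(c)}\|\nabla v\|,\qquad \lambda_0(F_{c(1)})\le e^{2C\ell(c)}\lambda_0(F_{c(0)}),
\end{equation}
and $\lambda_0(F_x)$ is continuous. If $\theta$ is the one-form dual to $p_*H$, the curvature of $D$ is
\begin{equation}\label{curv}
R(X,Y)=[D_X,D_Y]-D_{[X,Y]}=[\tilde X,\tilde Y]^v-\tfrac12d\theta(X,Y).
\end{equation}
Thus $\|R(X,Y)v\|\le C|X||Y|\|v\|_{H^1}$.

Let $c_s$ be a variation of curves with fixed initial point, and put $f(s,t)=\Pi_{c_s|[0,t]}v$. Then $D_tf=0$, $D_sf(s,0)=0$ and $D_tD_sf=R(\partial_tc,\partial_sc)f$. Integrating in $t$ and using \eqref{a}, we get
\begin{equation}\label{b}
\|D_s(\Pi_{c_s}v)\|\le C\|v\|_{H^1}\int_0^1|\partial_sc|\,|\partial_tc|\,dt .
\end{equation}

\medskip
\noindent\emph{Proof of Theorem \ref{hol}(i):} Suppose that $p$ is amenable, and let $\ve$, $\Sigma$ and the curves in (H) be given. Join each $x\in\Sigma$ to a nearby point of $\mathcal V$ by a short geodesic $\sigma_x$ ending at $x$, and put $v_x=\Pi_{\sigma_x}u_n$. By \eqref{a}, we have $\|\nabla v_x\|^2<\lambda_0(F_x)+\ve$ if the geodesics are short enough and $n$ is large.

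For a curve $c$ from $x$ to $x'$, let $\hat c$ be $\sigma_x$ followed by $c$ and by the reverse of $\sigma_{x'}$. Then $\|\Pi_cv_x-v_{x'}\|=\|\Pi_{\hat c}u_n-u_n\|$. Approximate $\hat c$ by a polygon $\gamma$ and apply \eqref{b} to the geodesic homotopy between them. Since $u_n$ is bounded in $H^1(F_{\hat c(0)})$, we can make $\|\Pi_{\hat c}u_n-\Pi_\gamma u_n\|<\ve/2$ for all large $n$. Lemma \ref{poly} now gives (H).

Conversely, assume (H) and let $K$ be a compact domain. Cover $K$ by finitely many convex balls $B_i=B(x_i,r)$, with $x_i\in K$ and $r$ small. Choose non-negative $\zeta_i\in C_c^\infty(B_i)$ with sum $1$ near $K$. Let $0<\delta<1$.

Given unit vectors $v_i\in C_c^\infty(F_{x_i})$ with $\|\nabla v_i\|^2<\lambda_0(F_{x_i})+\delta$, extend them to functions $f_i$ on $p^{-1}(B_i)$ by parallel transport along radial geodesics. By \eqref{a} and \eqref{b},
\[
\|f_i\|_x=1,\qquad \|Df_i\|_x\le Cr,\qquad \|\nabla^vf_i\|_x^2\le e^{Cr}(\lambda_0(F_x)+\delta),
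\]
with $C$ depending only on $K$. In particular, $\|f_i-f_j\|_x$ is $2Cr$-Lipschitz on $B_i\cap B_j$. It equals $\|\Pi_cv_i-v_j\|$ for the broken geodesic $c$ from $x_i$ through $x$ to $x_j$. Applying (H) to these curves, with $x$ in a fine finite net, we can choose the $v_i$ so that $\|f_i-f_j\|_x\le\delta$ on all of $B_i\cap B_j$.

Put $f=\sum\tilde\zeta_if_i$. Over $K\cap B_j$ we have $Df=\sum\tilde\zeta_iDf_i+\sum(f_i-f_j)\nabla\tilde\zeta_i$. Hence, on $K$, we have $\|f\|_x\ge1-\delta$ and
\[
e_x(f)\le\Big(Cr+\delta\sum|\nabla\zeta_i|\Big)^2+e^{Cr}(\lambda_0(F_x)+\delta)-(1-\delta)^2\lambda_0(F_x).
\]
This is uniformly small if we choose first $r$ and then $\delta$ small. By Lemma \ref{gap}, $p$ is amenable. The counterexamples are given in Example \ref{counter}.\qed

\medskip
The following consequence is an analogue of \cite[Theorem 1.3(i),(ii)]{P} with no group action.

\begin{corollary}
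Let $M_2$ be complete, $H$ basic and the O'Neill tensors bounded. If $\pi_1(M_1)$ is amenable and $\lambda_0(F_x)=0$ for some $x$, then $\lambda_0(M_2)=\lambda_0(S)$ and $\sigma(S)\subset\sigma(M_2)$.
\end{corollary}

\begin{proof}
By \eqref{a}, all fibers have $\lambda_0=0$. As $R(X,Y)$ is skew-symmetric, \eqref{curv} gives $|d\theta(X,Y)|\le C|X||Y|\|\nabla v\|$ for unit $v$, so $d\theta=0$. Hence \eqref{b} holds with $\|\nabla v\|$ in place of $\|v\|_{H^1}$.

Choose unit $v_n\in C_c^\infty(F_x)$ with $\|\nabla v_n\|\to0$. Then $\|\Pi_cv_n-\Pi_{c'}v_n\|\to0$ for homotopic loops $c,c'$ at $x$. For a finite $\Phi\subset\pi_1(M_1,x)$, represented by loops $c_\gamma$, define $w_n\ge0$ by $w_n^2=|\Phi|^{-1}\sum_{\gamma\in\Phi}(\Pi_{c_\gamma}v_n)^2$. Then $\|w_n\|=1$, $\|\nabla w_n\|\to0$ and
\[
\limsup_n\|\Pi_cw_n-w_n\|^2\le\limsup_n\|(\Pi_cw_n)^2-w_n^2\|_1\le|[c]\Phi\,\triangle\,\Phi|/|\Phi| .
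\]
Take for $\Phi$ a F{\o}lner set, mollify $w_n$, and transport it to the points of $\Sigma$ along fixed curves. This gives (H), and Theorems \ref{hol}(i) and \ref{main}(i) apply.
\end{proof}

\subsection{Totally geodesic fibers}

\noindent\emph{Proof of Theorem \ref{hol}(ii):} The maps $\tau_c$ are isometries \cite{He}. Let $L$ be the closure of the holonomy group of a fiber $F$, with left Haar measure $d\ell$. It is a Lie group acting properly on $F$, and up to isomorphism it does not depend on the fiber. The isometries $\tau_c\circ\ell\colon F\to F_x$ form a principal $L$-bundle $\mathcal P$ with a connection. Its fibers $\mathcal P_x$ carry measures $d\iota$, induced by $d\ell$, which are preserved by parallel transport.

Suppose that $p$ is amenable, and take $F=F_y$ with $y\in\mathcal V$. The holonomies of closed polygons at $y$ form a subgroup $\Lambda$. It is dense in $L$, because parallel transport in $\mathcal P$ is continuous under $W^{1,1}$-convergence of curves. By properness, there is a continuous $\beta\ge0$ on $F$ with $\int_L\beta(\ell^{-1}z)\,d\ell=1$ for all $z\in F$. For $b$ as in (A3), define
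\[
m(b)=\lim_n\int_Fu_n(z)^2\int_Lb(\ell)\beta(\ell^{-1}z)\,d\ell\,dz,
\]
with the limit taken along a free ultrafilter. This is a mean, and it is $\Lambda$-invariant by Lemma \ref{poly}(ii). By the continuity required in (A3), it is $L$-invariant. So $L$ is amenable.

Conversely, let $L$ be amenable. Choose a unit $v\in C_c^\infty(F)$ with $\|\nabla v\|^2<\lambda_0(F)+\ve$. With $\rho_n$ as in (A1), put
\[
v_n=\Big(\int_L\rho_n(\ell)\,(v\circ\ell^{-1})^2\,d\ell\Big)^{1/2}\in\Lip_c(F).
\]
Then $\|v_n\|=1$, $\|\nabla v_n\|\le\|\nabla v\|$, and $\|v_n\circ\ell-v_n\|^2\le\|v_n^2\circ\ell-v_n^2\|_1\to0$ uniformly for $\ell$ in compact sets.

Given a compact $K$, choose a non-negative $w\in C_c^\infty(\mathcal P)$ with fiber integrals $1$ near $K$, and define
\[
f_n|_{F_x}=\int_{\mathcal P_x}w(\iota)\,v_n\circ\iota^{-1}\,d\iota .
\]
Then $\|\nabla^vf_n\|_x\le\|\nabla v\|$ and $\|f_n\|_x\to1$ uniformly on $K$. The derivative $D_Xf_n$ is given by the same integral with $w$ replaced by its horizontal derivative in the direction $X$. That derivative has fiber integrals zero over $K$, so $\|Df_n\|_x\to0$ uniformly on $K$. Hence $\limsup E_K(f_n)\le\ve|K|$, and $p$ is amenable by Lemma \ref{gap}.\qed

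\begin{example}\label{counter}
Let $M_1=\R^2/\mathbb Z^2$ and $M_2=M_1\times\R\times\R^2$, with coordinates $(x,t,y)$. Put $Y_1=y_2\partial_{y_1}$ and $Y_2=y_1\partial_{y_2}$. Given smooth functions $a_i(x,t)\in[0,1]$, declare
\[
\tilde X_1=\partial_{x_1}+a_1Y_1,\quad\tilde X_2=\partial_{x_2}+a_2Y_2,\quad\partial_t,\quad\partial_{y_1},\quad\partial_{y_2}
\]
to be orthonormal. The metric is complete, since $|\dot y|\le1+2|y|$ along unit speed curves. The fibers are Euclidean, and they are minimal because $\diver\tilde X_i=0$. Thus $\mu=0$. The time-one maps of $Y_1,Y_2$ are unipotent with distinct fixed points on $\R P^1$, so they preserve no common probability measure there.

(a) \emph{Amenability does not imply {\rm(H)}.} Take $a_1=\exp(-t^2\sin^2\pi x_2)$ and $a_2=\exp(-t^2\sin^2\pi x_1)$. Let $u_n=n^{-3/2}\beta(t/n)v(y/n)$, with unit vectors $\beta\in C_c^\infty(1,2)$ and $v\in C_c^\infty(\R^2)$. Then
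\[
E_{M_1}(u_n)\le Cn^{-2}+C\sup_{t\ge n}\int_{M_1}(a_1^2+a_2^2)\,dx\to0,
\]
so $p$ is amenable. The holonomies of the loops $\{x_2=0\}$ and $\{x_1=0\}$ are the time-one maps of $Y_1$ and $Y_2$. If (H) held, pushing the measures $v_0^2\,dt\,dy$ to $\R P^1$ and taking a limit would give a common invariant probability measure.

(b) \emph{Condition {\rm(H)} does not imply amenability.} Fix $\delta>0$. List the finite unions $O_k$ of rational discs in $M_1$ of area less than $\delta/2$, each infinitely often. Choose $a_1=a_2=a$ such that $\int_{M_1}(1-a)\,dx<\delta$ for all $t$, and $a=0$ on $O_k\times I_k$ for an interval $I_k$ of length $k$. This is possible by convex interpolation between disjoint intervals $I_k$. Any finite family of curves lies in $O_k$ for infinitely many $k$, and parallel transport along them is trivial for $t\in I_k$. So (H) holds.

By compactness, there are $c>0$ and finitely many $\phi_j\in C^\infty(\R P^1)$ such that every probability measure $m$ on $\R P^1$ satisfies $|\int Y_i\phi_j\,dm|\ge c$ for some $i,j$. Regard $\phi_j$ as a function of $y\neq0$. Suppose that $\|u_n\|_x\equiv1$ and $\int|\nabla u_n|^2\to0$. Then
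\[
\int a\,(Y_i\phi_j)\,u_n^2=-2\int\phi_ju_n\tilde X_iu_n\to0 .
\]
The functions $k_n(x,t)=\|u_n(x,t,\cdot)\|_{L^2(\R^2)}$ satisfy $\int|\nabla_xk_n|^2\to0$. The Poincar\'e inequality on $M_1$, applied for each $t$, gives $\int(1-a)u_n^2\le2\delta+o(1)$. Hence $c\le2\delta\max|Y_i\phi_j|$. For small $\delta$ this is false, so $p$ is not amenable.
\end{example}

\section{Submersions arising from Lie group actions}\label{s5}

We first find a positive function on $M_2$ that intertwines $S_G$ with the Laplacian. We then show that the potential $V_G=W+\frac14|\chi|^2$ of $S_G$ is realized exactly when $G$ is amenable. Theorem \ref{all} follows by applying this to $P$.

\subsection{The density of the orbits}

Fix a basis $Y_1,\dots,Y_k$ of $\mathfrak g$, with associated Killing fields $Y_i^*$ on $M_2$, and put
\[
\psi=|Y_1^*\wedge\dots\wedge Y_k^*|^{-1/2},
\]
with $\psi=1$ if $k=0$. This is the function familiar from the radial part of the Laplacian \cite[Chapter II]{Hel}, except that here it need not be invariant. Let $da$ be the right Haar measure determined by the basis.

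\begin{lemma}\label{psi}
We have $\psi(az)=|\det\Ad a|^{1/2}\psi(z)$, $D\psi=0$ and $\Delta(\psi\tilde\phi)=\psi\,\widetilde{S_G\phi}$. Moreover, $V_G\le\mu$. For $V=V_G$, $f\in C_c^\infty(M_2)$ and $z\in F_x$,
\[
\|\psi f\|_x^2=\int_Gf(az)^2\,da,\qquad e_x(\psi f)=\|\psi\nabla f\|_x^2=\int_G|\nabla f|^2(az)\,da .
\]
\end{lemma}

\begin{proof}
The first formula follows from $a_*Y^*=(\Ad(a)Y)^*$. Under $a\mapsto az$, the $Y_i^*$ correspond to right-invariant fields, so $\psi^2d\vol_{F_x}$ corresponds to $da$. Parallel transport commutes with $G$ and therefore preserves these measures. This means that $D\psi=0$.

On a fiber, $\xi=\nabla^v\log\psi$ is the left-invariant field dual to $\chi/2$. Its divergence along the fiber is $-\chi(\xi)=-2|\xi|^2$. Hence $\Delta^v\psi=|\xi|^2\psi=\frac14|\chi|^2\psi$. Together with \eqref{split}, this gives the intertwining relation. Integration by parts gives
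\[
\|\nabla^v(\psi f)\|_x^2-\tfrac14|\chi|_x^2\|\psi f\|_x^2=\|\psi\nabla^vf\|_x^2 .
\]
Since $D(\psi f)=\psi\nabla^hf$, the remaining claims follow.
\end{proof}

\begin{proposition}\label{reiter}
The potential $V_G$ is realized if and only if $G$ is amenable. In that case, for every compact $K\subset M_1$ there are $f_n\in C_c^\infty(M_2)$ with $\|\psi f_n\|_x\to1$ and $\|\psi\nabla f_n\|_x\to0$ uniformly on $K$.
\end{proposition}

\begin{proof}
Let $G$ be amenable and $v_n\in C_c(G)$ be as in (A2). Choose a non-negative $w\in C_c^\infty(M_2)$ with $\int_Gw(az)\,da=1$ for $p(z)$ near $K$. Put $f_n(z)=\int_Gv_n(a^{-1})w(az)\,da$. For such $z$ and all $b\in G$, right invariance gives
\[
f_n(bz)-v_n(b)=\int_G\big(v_n(ba^{-1})-v_n(b)\big)w(az)\,da .
\]
Differentiating in $z$, we get
\[
|\nabla f_n|(bz)\le\int_G|v_n(ba^{-1})-v_n(b)|\,|\nabla w|(az)\,da .
\]
Let $z$ range over a compact set projecting onto $K$. By properness, only $a$ in a fixed compact set contribute. Minkowski's inequality in $L^2(db)$ gives the asserted limits, and $V_G$ is realized by Lemma \ref{gap}.

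Conversely, suppose that $V_G$ is realized. Let $\Omega\subset G$ be compact and $B\subset M_2$ a small ball. Since $M_2$ is connected, $B\cup\Omega B$ lies in a connected, smoothly bounded compact domain $C$. Choose $f_n$ with $\|\psi f_n\|_x=1$ on $p(C)$ and $E_{p(C)}(\psi f_n)\to0$. Let $\Xi_n(z)\in L^2(G)$ be the function $b\mapsto f_n(bz)$, and let $v_n$ be the average of $\Xi_n$ over $C$.

Apply the Poincar\'e inequality on $C$ to $z\mapsto f_n(bz)$ and integrate over $b$. This gives
\[
\int_C\|\Xi_n(z)-v_n\|^2\,dz\le c\int_Ce_{p(z)}(\psi f_n)\,dz\to0 .
\]
In particular, $\|v_n\|\to1$. Since $\Xi_n(az)=\Xi_n(z)(\cdot\,a)$, we have
\[
\|v_n(\cdot\,a)-v_n\|\le\|\Xi_n(z)-v_n\|+\|\Xi_n(az)-v_n\| .
\]
Averaging over $z\in B$ shows that the left side tends to zero uniformly for $a\in\Omega$. As $\Omega$ is arbitrary, (A2) follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{group}:} Apply Theorem \ref{main} to $T=S_G\ge0$, using Lemma \ref{psi} and Proposition \ref{reiter}.\qed

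\begin{example}\label{sharp}
Let $\alpha$ be a one-form and $\kappa$ a smooth positive function on any Riemannian manifold $(M_1,g_1)$. Endow $M_2=M_1\times\R^2$ with the metric
\[
g_1+(4\kappa)^{-1}(dt+\alpha)^2+4\kappa e^{2t}ds^2 .
\]
The projection to $M_1$ arises from the action $(t,s)\mapsto(t+a,e^{-a}s+b)$ of the affine group, which is amenable and not unimodular. The fiber $F_x$ is a hyperbolic plane of curvature $-4\kappa(x)$, so $\lambda_0(F_x)=\kappa(x)$. By \eqref{div}, $p_*H$ is dual to $\alpha$. Proposition \ref{reiter} and Theorem \ref{main} give $\lambda_0(M_2)=\lambda_0(S+\kappa)$, so \eqref{new} is an equality. If $M_1$ is closed and $\kappa$ is not constant, then \eqref{old} is strict.
\end{example}

\subsection{Arbitrary Lie groups}

\noindent\emph{Proof of Theorem \ref{all}:} The first assertion is Theorem \ref{group}(i) for the action of $P$.

Assume first that $G$ is connected. Factor $p=r\circ s$, where $s\colon M_2\to M_P=P\backslash M_2$, and $r\colon M_P\to M_1$ is proper with connected fibers. We apply Section \ref{s3} to $r$ with $U=V_P$, so that $\Delta+U=S_P$, and mark the associated objects with the index $r$. Let $S_P^x$ be the operator on $r^{-1}(x)$ associated with the action of $P$ on $F_x$. We claim that
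\begin{equation}\label{fiber}
\Delta_r^v+W_r+V_P=S_P^x+W(x)\quad\text{on }r^{-1}(x).
\end{equation}

Let $\psi_P$ be the function $\psi$ for $P$, and put $I\phi=\psi_P\cdot(\phi\circ s)$. Lemma \ref{psi}, applied to the actions of $P$ on $M_2$ and on $F_x$, gives $\Delta I=IS_P$ and $\Delta^vI=IS_P^x$. Let $X_r$ be the horizontal lift of $X$ to $M_P$, and $H_s$ the mean curvature of the fibers of $s$. Then \eqref{div} and Lemma \ref{psi} give
\[
\langle H,\tilde X\rangle=\langle H_r,X_r\rangle\circ s+\langle H_s,\tilde X\rangle,\qquad \tilde X\log\psi_P=\tfrac12\langle H_s,\tilde X\rangle .
\]
Hence $D_XI=I(D_r)_X$, and so $D^*DI=ID_r^*D_r$. Comparing \eqref{split} for $p$ and for $r$ proves \eqref{fiber}.

By Theorem \ref{group}(i), $\lambda_0(S_P^x)=\lambda_0(F_x)$. Thus \eqref{fiber} gives $\mu_r=\mu$, and in particular $\mu$ is smooth. For $v\in C_c^\infty(M_1)$, Proposition \ref{reiter} and Theorem \ref{main}(i) give $\lambda_0(\Delta+v\circ p)=\lambda_0(S_P+v\circ r)$. By Corollary \ref{pot}, $p$ is amenable if and only if $r$ is amenable with respect to $U=V_P$. By Proposition \ref{closed}, this holds if and only if parallel transport for $r$ preserves the measures $\omega^2d\vol$ on its fibers.

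Under $Pa\mapsto Paz$, these measures correspond to $\nu_{g_z}$, by \eqref{fiber}. If $z(t)$ is horizontal, then $Paz(t)$ is horizontal for $r$, for every $a$. So parallel transport is the identity in these identifications. This proves the theorem for connected $G$.

In general, write $p=p'\circ p_0$, where $p_0\colon M_2\to M_0=G_0\backslash M_2$, and $p'$ is a normal covering with group $\Gamma=G/G_0$. The function $\mu$ for $p_0$ is the lift of that for $p$. It remains to show that $p$ is amenable if and only if $p_0$ and $\Gamma$ are.

If $p_0$ and $\Gamma$ are amenable, apply Theorem \ref{main}(i) to $p_0$, and then to $p'$ using Proposition \ref{reiter}. This gives $\lambda_0(\Delta+v\circ p)=\lambda_0(\Delta+\mu+v)$ for all $v\in C_c^\infty(M_1)$. By Corollary \ref{pot}, $p$ is amenable.

Conversely, let $p$ be amenable. Its form $e_x$ is the sum of the forms $e_y$ for $p_0$ over $y\in p'^{-1}(x)$. Push the functions $u$ in the definition of amenability down to $M_0$. By \eqref{kato} and Lemma \ref{gap}, $p'$ is amenable, and so is $\Gamma$ by Proposition \ref{reiter}.

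If $p_0$ were not amenable, the inequality of Lemma \ref{gap} would hold on a compact domain $K_0\subset M_0$. By symmetry, it would hold with the same constant on all $\Gamma$-translates of $K_0$. These overlap boundedly, so summing would give such an inequality for $p$ over $p'(K_0)$. This contradicts the amenability of $p$.\qed

\section{Bottom of spectrum of Lie groups}\label{s6}

Let $G$ be connected and endowed with a left-invariant metric $g$, and let $P$ be the subgroup constructed in Section \ref{s2}. Let $\omega$ be the ground state of $S_P$ on $P\backslash G$, and put $\varphi=\psi_P\tilde\omega$. By Lemma \ref{psi} and Theorem \ref{all}, $\Delta\varphi=\lambda_0(G)\varphi$. The field $Z=\nabla\log\varphi$ is $P$-invariant, so $|Z|$ is a function on $P\backslash G$.

\begin{proposition}\label{Z}
We have $\lambda_0(G)=\int|Z|^2\,d\nu_g$ and $h(G)\le2\int|Z|\,d\nu_g$. In particular, if $\lambda_0(G)=h(G)^2/4$, then $|Z|^2\equiv\lambda_0(G)$.
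\end{proposition}

\begin{proof}
Take $f_n$ from Proposition \ref{reiter} with $K=P\backslash G$, and put $g_n=\varphi f_n$. Then $\|g_n\|_x^2\to\omega(x)^2$ uniformly, and $\nabla g_n-g_nZ=\varphi\nabla f_n\to0$ in $L^2(G)$. Thus
\[
\int g_n^2\to1,\qquad\int|\nabla g_n|^2\to\int|Z|^2\,d\nu_g,\qquad\int|\nabla g_n^2|\to2\int|Z|\,d\nu_g .
\]
The identity $\int|\nabla g_n|^2=\lambda_0(G)\int g_n^2+\int\varphi^2|\nabla f_n|^2$ gives the first claim. The coarea formula gives $h(G)\int g_n^2\le\int|\nabla g_n^2|$, and hence the second. The last claim is the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\noindent\emph{Proof of Corollary \ref{cheeger}:} For amenable $G$, the equality is \cite[Corollary 1.6]{P}. Suppose that $G$ is not amenable, and choose $X\in\mathfrak a$ with $\tr(\ad X|_{\mathfrak n})>0$. Since $\mathfrak l=[\mathfrak l,\mathfrak l]$, the traces of $\ad X$ on $\mathfrak g$ and on $\mathfrak r$ vanish. Hence $c=\tr(\ad X|_{\mathfrak p})>0$, and right translation by $\exp tX$ preserves left Haar measure.

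Regard $X$ as a left-invariant field. For a non-zero $f_0\ge0$ in $C_c^\infty(G)$, the functions $f_s=\int_0^sf_0(\cdot\exp tX)\,dt$ satisfy $\|Xf_s\|\le2\|f_0\|$ and $\|f_s\|\to\infty$. Thus $\inf_f\|Xf\|/\|f\|=0$.

Let $g_t$ be the left-invariant metric whose dual is $g^*+tX\otimes X$. Its Rayleigh quotient is that of $g$ plus $t\|Xf\|^2/\|f\|^2$. Therefore $\lambda_0(G,g_t)/t\to0$ as $t\to\infty$. On the other hand, for every $t$, Lemma \ref{psi} gives $X\log\varphi=c/2$ at the identity. So $|Z|^2\ge tc^2/4$ there, with respect to $g_t$. For large $t$, this exceeds $\lambda_0(G,g_t)$. By Proposition \ref{Z}, Cheeger's inequality is then strict.\qed

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds}, in Methods of functional analysis and theory of elliptic equations, Liguori, Naples, 1983.
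\bibitem{BMP} W. Ballmann, H. Matthiesen and P. Polymerakis, \emph{On the bottom of spectra under coverings}, arXiv:1701.02130.
\bibitem{BP} W. Ballmann and P. Polymerakis, \emph{Bottom of spectra and coverings}, arXiv:1911.04371.
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.
\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981), 581--598.
\bibitem{Hel} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem{He} R. Hermann, \emph{A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle}, Proc. Amer. Math. Soc. 11 (1960), 236--242.
\bibitem{Hz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris 271 (1970), A491--A493.
\bibitem{LT} J. Lampart and S. Teufel, \emph{The adiabatic limit of Schr\"odinger operators on fibre bundles}, arXiv:1402.0382.
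\bibitem{PS} N. Peyerimhoff and E. Samiou, \emph{The Cheeger constant of simply connected, solvable Lie groups}, arXiv:math/0206055.
\bibitem{P} P. Polymerakis, \emph{Spectral estimates for Riemannian submersions with fibers of basic mean curvature}, arXiv:2003.09843.
\bibitem{P1} P. Polymerakis, \emph{Spectral estimates and discreteness of spectra under Riemannian submersions}, arXiv:1910.00860.
\bibitem{P2} P. Polymerakis, \emph{On the spectrum of differential operators under Riemannian coverings}, arXiv:1803.03223.
\bibitem{P3} P. Polymerakis, \emph{Coverings preserving the bottom of the spectrum}, J. Spectr. Theory 12 (2022), 993--1022.
\bibitem{P4} P. Polymerakis, \emph{On the Steklov spectrum of covering spaces and total spaces}, arXiv:2106.00986.
\bibitem{SW} L. Saloff-Coste and W. Woess, \emph{Transition operators on co-compact $G$-spaces}, Rev. Mat. Iberoam. 22 (2006), 747--799.
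\bibitem{Ta} T. Tate, \emph{The horizontal Laplacian of a Riemannian submersion with totally geodesic fibers and an integrable horizontal distribution}, arXiv:2606.17492.
\end{thebibliography}
\end{document}
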